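\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title{Stokes factors for Calabi--Yau categories of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\IH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ch}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\St}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\hreg}{\h_{\mathrm{reg}}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
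\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sss}{\operatorname{SS}}

\begin{document}

\begin{abstract}
Bridgeland and Toledano Laredo attached an isomonodromic family of irregular
connections to the space of stability conditions on a module category. We
extend their theorem to the whole stability manifold of a triangulated category,
the $4$--Calabi--Yau category of any Dynkin quiver. The residue of the family,
which is Joyce's generating function, has no poles and is algebraic, and we give
a closed formula for it. For pro--algebraic structure groups, we show that no
other derived category or $N$--Calabi--Yau category, $N\geq3$, of a connected
acyclic quiver with at least one arrow admits such an extension.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\A$ be the category of finite--dimensional modules over a finite--dimensional
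complex algebra, and set $\h=\Hom(K(\A),\C)$. The extended Ringel--Hall group
$\widehat B(\A)$ is a pro--solvable group whose maximal torus has Lie algebra $\h$.
The main theorem of \cite{BTL1} associates to each stability condition
$Z\in\Stab(\A)\subset\h$ a unique $\widehat B(\A)$--connection
\begin{equation}\label{nabla}
\nabla=d-\Big(\frac{Z}{t^2}+\frac{f}{t}\Big)dt
\end{equation}
whose Stokes factor along a ray $\ell$ is the characteristic function $\sss_\ell$
of the semistable modules with central charge on $\ell$. Its Stokes multipliers
are $S_+=1_\A$, the constant function, and $S_-=1$. The family is isomonodromic.
If $\log\sss_\ell=\sum\epsilon_\alpha$, the residue is Joyce's series \cite{Jo}
\begin{equation}\label{joyce}
f_\alpha=\sum_{k\geq1}\ \sum_{\gamma_1+\dots+\gamma_k=\alpha}
J_k(Z(\gamma_1),\dots,Z(\gamma_k))\,\epsilon_{\gamma_1}\cdots\epsilon_{\gamma_k},
\end{equation}
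whose coefficients $J_k$ are built from multilogarithms, and it satisfies
\begin{equation}\label{pde}
df_\alpha=\sum_{\beta+\gamma=\alpha}[f_\beta,f_\gamma]\,d\log Z(\gamma).
\end{equation}

\subsection{}
If $\A$ is a heart in a triangulated category $\D$, then $\Stab(\A)$ is only one
chamber of the stability manifold of $\D$. Both \cite{Jo} and \cite{BTL1} ask
whether the picture extends to the whole manifold. There are three difficulties.
Semistable objects now have central charges in both half--planes, so the sum
\eqref{joyce} is infinite and the Riemann--Hilbert problem cannot be solved by
induction. Solutions of \eqref{pde} may acquire poles. Finally, the central
charge need not be a regular element of $\h$.

We answer the question for the standard categories attached to a quiver.
Throughout, $Q$ is a finite, connected, acyclic quiver with at least one arrow,
and $\A$ is its category of representations. For $3\leq N<\infty$ let $\D_N$ be
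the finite--dimensional derived category of the $N$--Calabi--Yau Ginzburg algebra
of $Q$, and let $\D_\infty=D^b(\A)$. Each has $\A$ as a heart. We write
$\Stab(\D_N)$ for the connected component of the stability manifold containing
$\Stab(\A)$.

\subsection{}\label{ss:notation}
Suppose that $Q$ is Dynkin. Let $\g=\n_-\oplus\h\oplus\n_+$ be the corresponding
simple Lie algebra, with roots $\Phi\subset K(\A)$, Weyl group $W$ and Coxeter
number $h$. Let $\rho$ be half the sum of the positive coroots, and normalise the
invariant form by $(\alpha,\alpha)=2$. The Ringel--Hall Lie algebra of $\A$ is
$\n_+$. The characteristic function of the simple module $S_i$, of class
$\alpha_i$, is the Chevalley generator $e_i$ (see \cite[\S4]{BTL1}). Let $\omega$
be the Chevalley involution, so that $(e_i,\omega e_i)=-1$.

Every stable object $S$ of $\D_4$ is spherical, and in \ref{ss:vectors} we attach
to it a root vector $\epsilon(S)\in\g_{[S]}$. Call a stability condition
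\emph{generic} if no two non--proportional roots have central charges on the same
real line through $0$. Call $f\in\g$ \emph{small} if all eigenvalues of $\ad f$
have real part in $(-1,1)$.

\subsection{}
Our formula involves two polynomial ingredients. The first is
\[\Delta_\alpha=\prod_{\beta\in\Phi:\,(\beta,\alpha)=1}\beta,\qquad\alpha\in\Phi.\]
The second is the $W$--equivariant polynomial map $\Theta\colon\h\to\h$,
homogeneous of degree $h+1$, such that $\Theta_\alpha=\alpha\circ\Theta$ is
divisible by $\alpha^3$ for every root $\alpha$. It is unique up to a scalar
(see \ref{ss:Theta}). We fix it up to sign by requiring that
$\Theta_\alpha^2/\alpha^6=(-1)^h\Delta_\alpha$ on the mirror $\alpha=0$.

\subsection{}\label{ss:main}
The following is our extension of the theorem of \cite{BTL1}.

\begin{thm}
Let $Q$ be Dynkin.
\begin{enumerate}
\item[(i)] There is a unique isomonodromic family of connections $\nabla_\sigma$,
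$\sigma\in\Stab(\D_4)$, of the form \eqref{nabla}, with $Z$ the central charge of
$\sigma$ and $f\in[Z,\g]$ small, satisfying the following equivalent conditions.
\begin{enumerate}
\item[(a)] For generic $\sigma$, the non--trivial Stokes factors are the elements
$\exp\epsilon(S)$, where $S$ runs over the stable objects of phase in $(0,2]$.
\item[(b)] For $\sigma\in\Stab(\A)$, the Stokes multipliers are $S_+=1_\A$ and
$S_-=\omega(1_\A)^{-1}$. In particular, $S_\ell=\sss_\ell$ in the upper
half--plane.
\end{enumerate}
\item[(ii)] The residue $f$ is holomorphic on all of $\Stab(\D_4)$ and satisfies
\eqref{pde}, the sum being over all roots. It is given by the principal branch
(see \ref{ss:small}) of the analytic continuation of Joyce's series
\eqref{joyce}, and is everywhere conjugate to $\rho/(h+1)$.
\item[(iii)] The residue is an algebraic function of the central charge. More
precisely, there is a universal covering map $x\colon\Stab(\D_4)\to\hreg$ such that
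\begin{equation}\label{formula}
Z=\Theta(x),\qquad
f_\alpha=\frac{\Theta_\alpha(x)}{6\,\alpha(x)^3\sqrt{(-1)^{h+1}\Delta_\alpha(x)}}\;e_\alpha
\end{equation}
for suitable branches of the square roots, where $e_\alpha\in\g_\alpha$ satisfies
$(e_\alpha,\omega e_\alpha)=-1$.
\end{enumerate}
\end{thm}

For example, in type $A_2$ with simple roots $\alpha,\beta$ evaluated at $x$,
\[Z(\alpha)=\tfrac12\alpha^3(\alpha+2\beta),\qquad
f_\alpha=\frac{\alpha+2\beta}{12\sqrt{-\beta(\alpha+\beta)}}\,e_\alpha.\]
On $\Stab(\A)$, the Stokes data of $\nabla_\sigma$ are those of \cite{BTL1}
together with the factors in the lower half--plane, which count objects of $\A[1]$.

\subsection{}\label{ss:converse}
One would like to have the same result for every quiver, and for $D^b(\A)$. With
pro--algebraic structure groups, the setting of \cite{BTL1}, this is impossible
even at the level of Stokes data.

\begin{thm}
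Let $3\leq N\leq\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a pro--algebraic group containing $\widehat B(\A)$, and an
isomonodromic family of Stokes data $(Z,\epsilon(\sigma))$ in it parametrised by
$\Stab(\D_N)$, with the following properties. The element $Z$ is the central
charge; $\epsilon_\alpha(\sigma)=0$ unless $\alpha$ is the class of a
$\sigma$--semistable object; and on $\Stab(\A)$ the Stokes factors in the upper
half--plane are the $\sss_\ell$.
\item[(ii)] $N=4$ and $Q$ is Dynkin.
\end{enumerate}
\end{thm}

We leave two questions open. We do not consider structure groups which are not
pro--algebraic, such as loop groups for affine quivers. Nor do we decide where
the series \eqref{joyce} converges without analytic continuation.

\subsection{}
Earlier work on the triangulated problem concerns $3$--Calabi--Yau categories,
with the Hall Lie algebra replaced by the Poisson algebra of a torus. Filippini,
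Garcia-Fernandez and Stoppa \cite{FGS} treat the infinite sums by adding a formal
parameter, and Barbieri and Stoppa \cite{BS} prove a convergence result for a
deformation of the connection. Bridgeland \cite{Br2} describes the expected
geometry, and Bridgeland and Masoero \cite{BM} construct it for the $A_2$ quiver.

Several of our ingredients come from elsewhere. That wall--crossing in dimension
four should take place in a Lie algebra built from the symmetric Euler form was
proposed by Gross, Joyce and Tanaka \cite{GJT}; see also \cite{Boj}. In type
$A_n$, the connection we obtain is the one which Dubrovin \cite{Du} attaches to
the $A_{n+1}$ singularity, and the covering $x$ is due to Ikeda \cite{Ik}, see
also \cite{BQS}. For us this covering is a step towards the computation of $f$.
The construction of Section \ref{se:solution} is modelled on the Drinfeld--Sokolov
hierarchies \cite{DS}, and Stokes data at Kostant's cyclic elements were computed
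by Guest and Ho \cite{GH}. The map $\Theta$ occurs in the work of Terao \cite{Te}
and Yoshinaga \cite{Yo}, and products similar to $\Delta_\alpha$ in that of
Givental and Milanov \cite{GM}.

\subsection{}
Section \ref{se:stokes} extends the theory of isomonodromic deformations to
non--regular $Z$. Section \ref{se:objects} attaches Stokes data to stability
conditions on $\D_4$. Section \ref{se:solution}, which does not involve
categories, constructs an algebraic solution of \eqref{pde}. In Section
\ref{se:compare} we compute its Stokes data and prove Theorem \ref{ss:main}.
Section \ref{se:converse} proves Theorem \ref{ss:converse}.

\section{Stokes data and isomonodromy}\label{se:stokes}

\subsection{Stokes factors}
Let $G$ be a complex affine algebraic group, $H\subset G$ a torus, $\g,\h$ their
Lie algebras, and $\Phi$ the set of non--zero weights of $H$ on $\g$. Let
$Z\in\h$ be arbitrary and $f\in[Z,\g]$. We recall the following from
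\cite[\S\S2, 4]{BTL2}.

Let $r$ be a ray containing no $Z(\alpha)$, $\alpha\in\Phi$, and $\IH_r$ the open
half--plane centred on it. There is a unique flat section $Y_r\colon\IH_r\to G$
of \eqref{nabla} with $Y_re^{Z/t}\to1$ as $t\to0$. If a convex sector $\Sigma$ is
swept out clockwise from $r_1$ to $r_2$, then $Y_{r_1}^{-1}Y_{r_2}$ is the
clockwise product
\begin{equation}\label{factors}
S_\Sigma=\prod_{\ell\subset\Sigma}S_\ell,\qquad
S_\ell=\exp\sum_{Z(\alpha)\in\ell}\epsilon_\alpha,\qquad\epsilon_\alpha\in\g_\alpha.
\end{equation}
The products over the upper and lower half--planes are $S_+$ and $S_-^{-1}$. The
Stokes map $\St\colon f\mapsto\epsilon=\sum\epsilon_\alpha$ is a holomorphic
self--map of $[Z,\g]$. It is invertible near $0$, and \eqref{joyce} is the Taylor
series of its inverse.

\subsection{Isomonodromic families}
A \emph{Stokes datum} is a pair $(Z,\epsilon)$ with $Z\in\h$ and
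$\epsilon\in[Z,\g]$. It defines elements $S_\ell$ and $S_\Sigma$ by
\eqref{factors}. A weight $\alpha$ is \emph{active} if $\epsilon_\alpha\neq0$;
this forces $Z(\alpha)\neq0$.

Let $\mathfrak m\subset\g$ be a graded subalgebra whose weights are sent by $Z$
into an open half--plane. Every element of $\exp\mathfrak m$ is uniquely a
clockwise product of the form \eqref{factors} with $\epsilon_\alpha\in\mathfrak m$.
Given a datum $(Z_0,\epsilon_0)$ and $Z$ near $Z_0$, factorise each $S_\ell$ in
this way, with $\mathfrak m=\bigoplus_{Z_0(\alpha)\in\ell}\g_\alpha$. The
resulting datum $(Z,\epsilon)$ is the \emph{deformation} of $(Z_0,\epsilon_0)$
to $Z$. It determines $\epsilon_0$, by multiplying the factors together again.

A family $(Z_u,\epsilon_u)$, with $Z_u$ continuous in $u$, is
\emph{isomonodromic} if near each $u_0$ it consists of deformations of
$(Z_{u_0},\epsilon_{u_0})$. For regular $Z_u$ this is the definition of
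\cite{BTL1}. In general it is the notion of a continuous family of stability data
of \cite{KS}. For a pro--algebraic group, the condition is imposed in each
algebraic quotient. Uniqueness of factorisation gives the following.
\begin{enumerate}
\item[(I1)] The deformations of a datum form an isomonodromic family over a small
ball in $\h$.
\item[(I2)] Two isomonodromic families over a connected space which have the same
$Z_u$, and agree at one point, agree everywhere.
\item[(I3)] In an isomonodromic family, the product $S_\Sigma$ over a convex
sector or half--plane is locally constant wherever no active $\alpha$ has
$Z(\alpha)\in\partial\Sigma$.
\end{enumerate}

\subsection{The isomonodromy equations}\label{ss:imd}
Over $\hreg$, holomorphic solutions of \eqref{pde} give isomonodromic families
\cite{JMU,Bo}, \cite[\S3]{BTL2}. We need this across the root hyperplanes. For
$GL_n$, results of this kind are due to Cotti, Dubrovin and Guzzetti \cite{CDG}.

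\begin{prop}
Let $U\subset\h$ be open and $\Gamma\colon U\to\g$ holomorphic. If $f=[Z,\Gamma]$
satisfies \eqref{pde} on $U\cap\hreg$, the Stokes data of \eqref{nabla} are
isomonodromic on all of $U$.
\end{prop}

\begin{proof}
We first construct $Y_r$ with uniform estimates. Embed $G$ in $GL(V)$ and let
$L=\ad Z$ act on $\End V$. Suppose that $r$ makes an angle of at least $2\delta$
with each non--zero eigenvalue of $L$. For $\xi$ within an angle $\delta$ of $r$,
the operators $L(\xi-L)^{-1}$ and $\xi(\xi-L)^{-1}$ are bounded in terms of
$\delta$. On this sector consider the equation
\[\chi=L(\xi-L)^{-1}(\Gamma\psi)
-(\xi-L)^{-1}\Big(\Gamma\int_0^\xi(\eta\chi-f\psi)\,d\eta\Big),\qquad
\psi=1+\int_0^\xi\chi\,d\eta.\]
It has the form $\chi=\chi_0+\mathcal T\chi$, where $\|\chi_0\|\leq c$ and
$\|\mathcal T\chi(\xi)\|\leq c\int_0^\xi\|\chi\|\,|d\eta|$. The constant $c$
depends only on $\delta$ and on bounds for $Z$ and $\Gamma$. Iteration gives a
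holomorphic solution with $\|\chi\|\leq ce^{c|\xi|}$.

Since $L(\Gamma\psi)=f\psi+\Gamma\int_0^\xi L\chi$, the function
$w=(\xi-L)\chi-f\psi$ satisfies $w=-\Gamma\int_0^\xi w$, and so vanishes. Hence
\[\Psi(t)=1+\int_re^{-\xi/t}\chi(\xi)\,d\xi\]
solves $t^2\Psi'=L\Psi+tf\Psi$. Rotating the contour within the sector shows that
$\Psi\to1$ as $t\to0$ in $\IH_r$. By uniqueness for $GL(V)$, we have
$Y_r=\Psi e^{-Z/t}$.

Now fix $Z_0\in U$. Choose a ball about $Z_0$ on which each $Z(\alpha)$ with
$Z_0(\alpha)\neq0$ stays in a thin sector about its initial ray, these sectors
being disjoint. Let $Z_0+v$ be a regular point of the ball, and put $Z_s=Z_0+sv$.
Cut the plane into convex sectors $\Sigma$ by rays which avoid the thin sectors
and the non--zero eigenvalues of $\ad Z_0$ and $\ad v$ on $\End V$.

For $0<s\leq1$ the element $Z_s$ is regular, and no $Z_s(\alpha)$ meets these
rays. So each $S_\Sigma$ is constant for $0<s\leq1$. For small $s\geq0$ the angle
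$\delta$ can be chosen independently of $s$. By dominated convergence, $Y_r$ and
hence $S_\Sigma$ are continuous at $s=0$. The datum at $Z_0+v$ is therefore the
deformation of the one at $Z_0$. For a non--regular point of the ball, compare
with a nearby regular point and use (I1).
\end{proof}

\subsection{Small residues}\label{ss:small}

\begin{lemma}
If $G$ is semisimple, $\St$ is injective on the set of small $f\in[Z,\g]$.
\end{lemma}

\begin{proof}
We may take $G$ simply connected. We claim that $X\mapsto\exp(2\pi iX)$ is
injective on small elements. If $X,X'$ have the same image, their nilpotent parts
agree, so we may assume that they are semisimple. Neither $\ad X$ nor $\ad X'$
has a non--zero integer eigenvalue. So the centraliser of either in $\g$ is that
of their common image. Thus $X,X'$ lie in one Cartan subalgebra, and $X-X'$ is an
element of the coroot lattice on which every root takes a value in $\{0,\pm1\}$.
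Such an element is zero.

Let $f,f'$ be small with the same Stokes data. The functions $Y'_rY_r^{-1}$ glue
to a holomorphic map $g\colon\C\to G$ with $g(0)=1$. The pole at $\infty$ is
non--resonant, so $Y_r=P(t)t^X$ with $P$ holomorphic at $\infty$ and $X$
conjugate to $f$. Similarly $Y'_r=P'(t)t^{X'}$. Since $g$ is single--valued, the
claim gives $X=X'$. Then $g$ is holomorphic at $\infty$, so $g=1$ and $f=f'$.
\end{proof}

The small elements of $[Z,\g]$ form a star--shaped domain, which $\St$ therefore
maps biholomorphically onto a domain containing $0$. The inverse map is an
analytic continuation of \eqref{joyce}, which we call its \emph{principal branch}.

\section{Spherical objects and wall--crossing}\label{se:objects}

\subsection{The categories $\D_N$}\label{ss:V}
We refer to \cite{Ke,KQ} for the definition of $\D_N$. For $i\neq j$, the space
$\Hom^\bullet(S_i,S_j)$ has a basis vector of degree $1$ for each arrow $i\to j$,
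and one of degree $N-1$ for each arrow $j\to i$. The space $\Hom^\bullet(S_i,S_i)$
has basis vectors of degrees $0$ and $N$. For $N=\infty$ the vectors of degrees
$N-1$ and $N$ are absent.

\begin{lemma}
Let $m_i>0$ and $\phi_i\in\R$ satisfy $0<\phi_j-\phi_i<N-2$ for each arrow
$i\to j$. There is a stability condition on $\D_N$ whose stable objects are the
shifts of the $S_i$, with $S_i$ of mass $m_i$ and phase $\phi_i$. These stability
conditions form a connected open set $\V\subset\Stab(\D_N)$ which meets $\Stab(\A)$.
\end{lemma}

\begin{proof}
If $A,B$ are shifts of simples and $\Hom(A,B)\neq0$, then either $A\cong B$ or
$\phi(B)>\phi(A)+1$. Every object is an iterated extension of such shifts. If two
consecutive factors do not have strictly decreasing phases, the map connecting
them is therefore zero or invertible, and they can be exchanged or cancelled.
This produces Harder--Narasimhan filtrations. The inequalities define a convex
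open set, and they have solutions with all $\phi_i\in(0,1)$ because $Q$ is acyclic.
\end{proof}

\subsection{The Dynkin case}
From here until Section \ref{se:converse}, $Q$ is Dynkin with $n$ vertices and
$\D=\D_4$. We use the notation of \ref{ss:notation}, and $G$ is the simply
connected group of $\g$. The Euler form of $\D$ is the form $(\,,)$ on the root
lattice. A spherical object $S$ defines a twist functor
\[T_S(A)=\operatorname{Cone}(\Hom^\bullet(S,A)\otimes S\to A).\]
We use the following results.
\begin{enumerate}
\item[(D1)] The manifold $\Stab(\D)$ is contractible, and the heart of each of
its points is obtained from $\A$ by finitely many simple tilts. The twists
$T_{S_i}$ define a faithful action on $\D$ of the Artin group $\mathrm{Br}$ of
$Q$ \cite{QW}.
\item[(D2)] Each such heart has finite length and $n$ simple objects, all of the
form $b(S_i)[k]$ with $b\in\mathrm{Br}$. For distinct simples $A,B$, the space
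$\Hom^\bullet(A,B)$ is concentrated in one degree \cite[\S\S7--8]{KQ}.
\end{enumerate}
The stable objects of phase $\phi$ are simple in the heart $\PP((\phi-1,\phi])$.
Their classes are therefore linearly independent roots. For two of them,
$\Hom^\bullet(A,B)$ has dimension $|([A],[B])|\leq1$, and by Serre duality lies
in degree $1$, $2$ or $3$.

\subsection{The root vectors $\epsilon(S)$}\label{ss:vectors}
By \cite{Ti}, there is a homomorphism $\tau\colon\mathrm{Br}\to G$ with
$\tau(T_{S_i})=\exp(-\frac\pi2(e_i+\omega e_i))$. Its image is fixed by $\omega$.

\begin{lemma}
For $S=b(S_i)[k]$, the vector $\epsilon(S)=\omega^k\Ad\tau(b)\,e_i\in\g_{[S]}$
depends only on $S$. If $A,B$ are two such objects with
$\Hom^\bullet(B,A)=\C[-1]$, and $A\to C\to B$ is the non--split extension, then
$\epsilon(C)=[\epsilon(A),\epsilon(B)]$.
\end{lemma}

\begin{proof}
The vector $v=\omega^k\Ad\tau(b)e_i$ satisfies $(v,\omega v)=-1$, so $[S]$
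determines it up to sign. By (D1), $S$ determines the element
$T_S=bT_{S_i}b^{-1}$ of $\mathrm{Br}$, and hence
$\tau(T_S)=\exp(-\frac\pi2(v+\omega v))$. This element has order $4$, and changing
the sign of $v$ inverts it. So $S$ determines $v$.

For the second statement, $C=T_B(A)$. Put $a=\epsilon(A)$, $b=\epsilon(B)$ and
$k=b+\omega b$. Since $([A],[B])=-1$, we have $[k,a]=[b,a]$ and $[k,[k,a]]=-a$.
Therefore $\epsilon(C)=\exp(-\frac\pi2\ad k)\,a=[a,b]$.
\end{proof}

\subsection{The Stokes datum of a stability condition}\label{ss:datum}

\begin{prop}
There is a unique isomonodromic family $(Z,\epsilon(\sigma))$ on $\Stab(\D)$ such
that, for generic $\sigma$, $\epsilon(\sigma)$ is the sum of the $\epsilon(S)$
over the stable objects of phase in $(0,2]$. It has the following properties.
\begin{enumerate}
\item[(i)] The class of every stable object is active, and every active class is
that of a semistable object.
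\item[(ii)] $\omega\,\epsilon(\sigma)=\epsilon(\sigma)$.
\item[(iii)] On $\Stab(\A)$ we have $S_+=1_\A$, and $S_\ell=\sss_\ell$ in the
upper half--plane.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\sigma_0=(Z_0,\PP_0)$ and $\phi\in\R$. The phases of $\sigma_0$ are discrete,
since $\Phi$ is finite. So for $\sigma$ in a small ball about $\sigma_0$, the
$\sigma$--stable objects of phase near $\phi$ are the $Z$--stable objects of
$\PP_0(\phi)$. For generic $\sigma$, let $\Pi_\phi$ be the product of the
$\exp\epsilon(S)$ over these objects, in order of decreasing phase.

We claim that $\Pi_\phi$ does not depend on $\sigma$. The locus where three
linearly independent roots have central charges on one real line has real
codimension two. Join two generic points by a path which avoids this locus and
has finitely many non--generic points. At each of these, at most two stable
objects $A,B$ share a phase. Put $a=\epsilon(A)$ and $b=\epsilon(B)$.

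If $([A],[B])\geq0$, then $\Hom^\bullet(A,B)$ is zero or lies in degree $2$. There
are no extensions, so $A$ and $B$ are the only stable objects on either side.
Moreover $[A]+[B]$ is not a root, so $e^a$ and $e^b$ commute.

If $([A],[B])=-1$, the degree is $1$ or $3$. By Serre duality we may assume that
$\Hom^\bullet(B,A)=\C[-1]$. In order of decreasing phase, the stable objects are
$A,B$ on one side and $B,C,A$ on the other. The two products agree by Lemma
\ref{ss:vectors}, because $e^ae^b=e^be^{[a,b]}e^a$. This proves the claim.

Define the factor of $\sigma_0$ along $\R_{>0}e^{i\pi\phi}$ to be $\Pi_\phi$. The
claim shows that the resulting family is isomonodromic, and it is unique by (I2).
A $\sigma_0$--stable object $S$ remains stable near $\sigma_0$, and $[S]$ is not a
non--trivial sum of classes in $\PP_0(\phi)$. So the component of $\log\Pi_\phi$
in $\g_{[S]}$ is $\epsilon(S)$. All weights of $\log\Pi_\phi$ are classes of
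objects of $\PP_0(\phi)$, which proves (i). Part (ii) holds because
$\epsilon(S[1])=\omega\epsilon(S)$.

At a generic point of $\V\cap\Stab(\A)$, the factors in the upper half--plane are
the $\exp e_i$, which are the $\sss_\ell$. The Harder--Narasimhan identity
$\prod\sss_\ell=1_\A$ \cite[\S5]{BTL1} and (I3) give $S_+=1_\A$ on all of
$\Stab(\A)$. Uniqueness of factorisation then gives (iii).
\end{proof}

\section{An algebraic solution of the isomonodromy equations}\label{se:solution}

\subsection{The Kostant slice}
Let $1=d_1\leq\dots\leq d_n=h-1$ be the exponents of $\g$. Let $P_a$ be basic
invariants of degrees $d_a+1$, with $P_1(X)=\frac12(X,X)$. Put $F=-\sum\omega e_i$.
Choose a graded complement $\mathfrak a$ to $[F,\n_+]$ in $\h\oplus\n_+$, with a
basis of vectors $E_a$ of height $d_a$, so that $E=E_n$ is a highest root vector.
All choices are made over $\R$. The Kostant slice is
\[\K=\Big\{X=F+\sum y_aE_a\Big\}.\]
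We use the following results of \cite{Ko1,Ko2}.
\begin{enumerate}
\item[(K1)] The $P_a$ identify $\K$ with $\h/W$, and the action map
$G\times\K\to\g$ is a submersion onto the set of regular elements.
\item[(K2)] For $X\in\K$, the gradients $R_a=\operatorname{grad}P_a(X)$ form a
basis of the centraliser of $X$, which is abelian.
\item[(K3)] The map $\mathfrak a\oplus\n_+\to\h\oplus\n_+$,
$(v,u)\mapsto v+[X,u]$, has an inverse which is polynomial in $X\in\K$.
\item[(K4)] The element $F+E$ is regular semisimple.
\end{enumerate}

Put $\partial=\partial/\partial y_n$ and
$\E=\sum(d_a+1)y_a\,\partial/\partial y_a$. A $\g$--valued polynomial function or
form $R$ on $\K$ has \emph{degree} $d$ if $\mathcal L_\E R=(d+\ad\rho)R$. For a
function, this says that its component of height $k$ has weighted degree $d+k$.
Thus $X$ has degree $1$ and $R_a$ has degree $d_a$. Since $y_n$ has weight $h$, a
function of negative degree takes values in $\n_+$ and is independent of $y_n$.

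\subsection{A pencil of flat connections}
By (K3), there are unique polynomial vector fields $v_a$ on $\K$ and functions
$A_a\colon\K\to\n_+$ such that
\begin{equation}\label{lax}
\partial R_a=v_a(X)+[X,A_a].
\end{equation}
The functions $v_a(X)$ and $A_a$ have negative degrees $d_a-h$ and $d_a-h-1$. So
$[\partial,v_a]=0$ and $\partial A_a=0$. Since $R_1=X$, we have $v_1=\partial$ and
$A_1=0$.

\begin{prop}
The matrix $v_a(P_b)$ has constant non--zero determinant. If the $1$--forms $A$
and $\Omega$ are defined by $A(v_a)=A_a$ and $\Omega(v_a)=R_a$, then
$d-A-\lambda\Omega$ is flat for all $\lambda\in\C$.
\end{prop}

\begin{proof}
By \eqref{lax}, $v_a(P_b)=(\partial R_a,R_b)$. The determinant has degree
$2\sum d_a-nh=0$, so it is constant. At $X=F+E$ we have $\E=h\partial$, and hence
\[h\,(\partial R_a,R_b)=d_a(R_a,R_b)+(\rho,[R_a,R_b])=d_a(R_a,R_b).\]
This matrix is invertible by (K2) and (K4).

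Equation \eqref{lax} says that the curvature vanishes on $(\partial,v_a)$. Its
value on $(v_a,v_b)$ has the form $C_0+\lambda C_1$, because $[R_a,R_b]=0$. Here
$C_0$ takes values in $\n_+$, and $C_1$ has degree $d_a+d_b-h-1<h$. The Bianchi
identity gives $(\partial-\lambda\ad X)(C_0+\lambda C_1)=0$, so
\[[X,C_1]=0,\qquad\partial C_1=[X,C_0].\]
By (K2), $C_1=\sum k_cR_c$ with polynomials $k_c$ of degree less than $h$. Thus
$\partial k_c=0$. Pairing the second equation with each $R_e$ gives
$\sum_ck_c(\partial R_c,R_e)=0$, so $C_1=0$. Then $[X,C_0]=0$, and $C_0=0$ by (K3).
\end{proof}

Write $d_A=d-[A,\cdot\,]$, and put
\[\zeta=\frac{\Omega(\E)}{h+1},\qquad\nu=\frac{\rho-A(\E)}{h+1}.\]
Flatness means that $dA=A\wedge A$ and $d_A\Omega=0$. The forms $A$ and $\Omega$
have degrees $0$ and $h+1$, so Cartan's formula for $\mathcal L_\E$ gives
\begin{equation}\label{euler}
d_A\zeta=\Omega+[\nu,\Omega],\qquad d_A\nu=0.
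\end{equation}
Since $A(\E)\in\n_+$, the element $\nu$ is conjugate to $\rho/(h+1)$. It is small,
because roots have height at most $h-1$.

\subsection{Diagonalisation}\label{ss:diag}
Let $M$ be the universal cover of $\hreg$, with projection $x$. Pull back the
above data along $M\to\h/W=\K$. The element $F+x$ is conjugate to $X$ under
$\exp\n_+$ and to $x$ under $\exp\n_-$, by elements which depend algebraically on
$x\in\hreg$. So there is a holomorphic $g\colon M\to G$ with $\Ad(g^{-1})X=x$. Put
\[\Theta=\Ad(g^{-1})\zeta,\qquad f=\Ad(g^{-1})\nu.\]
Writing $\E=(h+1)\sum k_av_a$, we have
$\Theta=\sum k_a\operatorname{grad}P_a(x)$. Thus $\Theta$ is a real,
$W$--equivariant polynomial map $\h\to\h$, homogeneous of degree $h+1$.

\begin{prop}
We have $v_a(\Theta)=\operatorname{grad}P_a(x)$, and in particular
$\partial\Theta=x$. The Jacobian of $\Theta$ is a non--zero multiple of
$\prod_{\alpha\in\Phi}\alpha$. For a suitable $g$, unique up to a constant in $H$,
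the function $f$ has the form $[\Theta,\Gamma]$ with $\Gamma\colon M\to\g$
holomorphic, and satisfies \eqref{pde} with $Z=\Theta$.
\end{prop}

\begin{proof}
Apply the gauge transformation $g$, keeping the names $A$ and $\Omega$. Now
$\Omega$ takes values in $\h$. The components of the first equation in
\eqref{euler} are
\[d\Theta=\Omega,\qquad\Theta_\alpha A_\alpha=-f_\alpha\,d\Theta_\alpha.\]
The first gives $v_a(\Theta)$. As $\det v_a(P_b)$ is a non--zero constant, the
Jacobian of $\Theta$ is proportional to the square of that of $(P_1,\dots,P_n)$.
Put $\Gamma_\alpha=-A_\alpha(\partial)/\alpha$. Since
$\partial\Theta_\alpha=\alpha$, the second gives
\[f_\alpha=\Theta_\alpha\Gamma_\alpha,\qquad A_\alpha=-\Gamma_\alpha\,d\Theta_\alpha.\]

It follows that $A\wedge A$ has no $\h$--component. The $\h$--component of $A$ is
thus closed, and we remove it by multiplying $g$ by a map $M\to H$. The second
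equation in \eqref{euler} becomes
\[df=\sum_{\gamma\in\Phi}[f,f_\gamma]\,d\log\Theta_\gamma.\]
In its $\h$--component the terms $\pm\gamma$ cancel, so the $\h$--component of
$f$ is constant. That component is independent of $g$ and is a $W$--equivariant
function of $x$, so it vanishes. The remaining components are \eqref{pde}.
\end{proof}

\subsection{The map $\Theta$}\label{ss:Theta}
There are $2h-4$ roots $\beta$ with $(\beta,\alpha)=1$, and they come in pairs
$\{\beta,\alpha-\beta\}$. So on the mirror $\alpha=0$ we have
$\Delta_\alpha=(-1)^h\pi_\alpha^2$, where $\pi_\alpha$ is a product of $h-2$
pairwise non--proportional linear forms.

\begin{lemma}\hfill
\begin{enumerate}
\item[(i)] $\Theta_\alpha=\alpha^3q_\alpha$, where $q_\alpha$ restricts on the
mirror to a non--zero multiple of $\pi_\alpha$.
\item[(ii)] Let $x_0\in\h$, and let $V_0$ be the fixed space of its stabiliser in
$W$. Then $\Theta\colon V_0\to V_0$ has invertible differential at $x_0$.
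\item[(iii)] $\Theta^{-1}(0)=\{0\}$, so $\Theta$ is a finite map.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near a general point of the mirror, $\alpha^2$ and linear coordinates on the
mirror are coordinates on $\h/W$. The functions $\Theta_\alpha$ and
$v_a(\Theta_\alpha)$ vanish on the mirror by equivariance. Hence so does
$\partial\Theta_\alpha/\partial(\alpha^2)$, and $\alpha^3$ divides $\Theta_\alpha$.

Now let $\theta\colon\h\to\h$ be any non--zero homogeneous equivariant polynomial
map with $\theta_\alpha=\alpha^kq_\alpha$, where $k\geq3$ is maximal. If
$\alpha=\beta+\gamma$, then $\alpha^kq_\alpha=\beta^kq_\beta+\gamma^kq_\gamma$. The
forms $\alpha^k,\beta^k,\gamma^k$ are linearly independent, so $q_\alpha$ vanishes
on $\beta=\gamma=0$. Thus $\pi_\alpha$ divides the non--zero restriction of
$q_\alpha$ to the mirror, and
\begin{equation}\label{order}
\deg\theta\geq k+h-2\geq h+1.
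\end{equation}
For $\Theta$ equality holds, which proves (i).

(ii) Write $\h=V_0\oplus V_1\oplus\dots\oplus V_p$, where the $V_j$, $j\geq1$, are
the irreducible reflection representations of the stabiliser. Let $n_j$ and $h_j$
be their ranks and Coxeter numbers. Inequality \eqref{order} holds for every
irreducible simply--laced root system, including $A_1$. So the $V_j$--component
of $\Theta$ vanishes to order at least $h_j+1$ in the $V_j$--variables.

Along a general line $x_0+sv$, the corresponding rows of the Jacobian matrix are
therefore $O(s^{h_j})$, and their entries in the $V_0$--columns are
$O(s^{h_j+1})$. By Proposition \ref{ss:diag}, the determinant vanishes to order
exactly $\sum n_jh_j$. Hence the $V_0$--block is invertible at $x_0$.

(iii) This follows from (ii) and Euler's identity
$d\Theta_{x_0}(x_0)=(h+1)\Theta(x_0)$.
\end{proof}

Rescaling $E$ rescales $\Theta$, so we may assume that $q_\alpha=\pm\pi_\alpha$ on
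each mirror. This is the normalisation of the Introduction. The uniqueness
asserted there follows from \eqref{order}, since some non--trivial linear
combination of any two such maps has $k>3$.

\subsection{Formula for the residue}\label{ss:residue}

\begin{prop}
For every root $\alpha$,
\[(f_\alpha,f_{-\alpha})=\frac{(-1)^h\,\Theta_\alpha^2}{36\,\alpha^6\Delta_\alpha}.\]
\end{prop}

\begin{proof}
On $\K$ we have $(d_AX)(\partial)=E$. In the diagonal gauge this reads
\[E':=\Ad(g^{-1})E=\partial x-\sum_\alpha\alpha^2\,\Gamma_\alpha.\]
Put $u_\alpha=(E'_\alpha,E'_{-\alpha})$, so that
$(f_\alpha,f_{-\alpha})=-\Theta_\alpha^2u_\alpha/\alpha^4$. The function $u_\alpha$
does not depend on $g$. It is regular on $\hreg$ and homogeneous of degree $2-2h$.

Near a general point of a mirror $\gamma=0$, the element $x+e_\gamma$ is regular.
By (K1), it is conjugate to $X$ by a holomorphic function of $x$. It is conjugated
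to $x$ by $\exp(e_\gamma/\gamma)$. So we may take $E'=\exp(\ad e_\gamma/\gamma)E''$
with $E''$ holomorphic. Hence $u_\alpha$ has a pole of order at most
$|(\alpha,\gamma)|$ along $\gamma=0$. It follows that
$\alpha^2\Delta_\alpha u_\alpha$ is a polynomial of degree $0$.

We find this constant on the mirror $\alpha=0$, where
$\partial\Theta_\alpha=\alpha$ gives $\alpha\,\partial\alpha=1/(3q_\alpha)$. Since
$E$ is nilpotent,
\[0=(E',E')=(\partial x,\partial x)+\sum_{\beta\in\Phi}u_\beta.\]
The only terms with a double pole along the mirror are $\frac12(\partial\alpha)^2$
and $u_\alpha+u_{-\alpha}=2u_\alpha$. So $\alpha^2u_\alpha=-1/(36\pi_\alpha^2)$
there, and the constant is $-(-1)^h/36$.
\end{proof}

\section{The Stokes data of the algebraic solution}\label{se:compare}

For $p\in M$, let $\epsilon(p)$ be the Stokes datum of the connection
\eqref{nabla} defined by $\Theta(p)$ and $f(p)$. By Propositions \ref{ss:imd} and
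\ref{ss:diag}, this family is isomonodromic on $M$. We compute it from its
behaviour at the mirrors.

\subsection{Ramification along the mirrors}\label{ss:ram}

\begin{lemma}
Let $U\subset\h$ be a ball meeting a mirror, and $U'$ a connected component of
the preimage of $U\cap\hreg$ in $M$. Then the restriction of $\epsilon$ to $U'$
does not factor through $\Theta$.
\end{lemma}

\begin{proof}
Otherwise $f|_{U'}$ would factor through $\Theta$, by Lemma \ref{ss:small}. The
set $U'$ surjects onto $U\cap\hreg$. So by Proposition \ref{ss:residue}, each
polynomial $\beta^6\Delta_\beta$ would be constant on the general fibre of
$\Theta|_U$.

Take a general point of $U$ on a mirror $\alpha=0$. By Lemma \ref{ss:Theta},
$\Theta$ has the local form $(u,w)\mapsto(u^3,w)$ there, with
$u=\alpha q_\alpha^{1/3}$. If $(\beta,\alpha)=1$, then $\beta^6\Delta_\beta$
vanishes to order exactly one along $u=0$. This is a contradiction.
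\end{proof}

\subsection{Real chambers}\label{ss:real}
Let $\Ch\subset\h_\R$ be the open fundamental chamber, and fix a lift of it to $M$.

\begin{prop}
Each $\Theta_{\alpha_i}$ has a constant sign $\eta_i$ on $\Ch$, and adjacent
vertices have opposite signs. After conjugating $f$ by a constant in $H$,
\[\epsilon(p)=\sum_i(e_i+\omega e_i)\qquad\text{for all }p\in\Ch.\]
\end{prop}

\begin{proof}
The map $\Theta$ is real on $\Ch$, and deformation through real central charges
does not change $\epsilon$. So $\epsilon$ is constant on $\Ch$. In particular,
$\Theta_\alpha$ has no zero on $\Ch$ if $\alpha$ is active.

\emph{Step 1. One of $\pm\alpha_i$ is active.} Let $x_0$ be a general point of the
wall $\alpha_i=0$ of $\Ch$. By Lemma \ref{ss:Theta}(ii), $\pm\alpha_i$ are the only
roots vanishing at $\Theta(x_0)$. If neither is active, then
$(\Theta(x_0),\epsilon)$ is a Stokes datum. Pull back its deformations to a small
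ball $U$ about $x_0$. They agree with $\epsilon(p)$ on $\Ch\cap U$, and hence on a
component $U'$ by (I2). This contradicts Lemma \ref{ss:ram}. Thus the signs
$\eta_i$ are defined.

\emph{Step 2. The signs alternate.} Let $\alpha=\alpha_i$ and $\beta=\alpha_j$ be
adjacent, and $x_0$ a general point of the face $\alpha=\beta=0$. Restrict to the
plane through $x_0$ orthogonal to that face. The function $q_\alpha$ is invariant
under the reflection $s_\alpha$, and on $\alpha=0$ it has a simple zero at $x_0$.
So the leading term of $\Theta_\alpha$ is $c\,\alpha^3(\alpha+2\beta)$ with
$c\neq0$. Applying $s_{\alpha+\beta}$ shows that the leading term of $\Theta_\beta$
is $-c\,\beta^3(\beta+2\alpha)$. Hence $\eta_i=-\eta_j$.

\emph{Step 3. Only the $\pm\alpha_i$ can be active.} Let $\varpi_i$ be the
fundamental coweights. By equivariance $\Theta(\varpi_i)=c_i\varpi_i$. Here
$c_i\neq0$ by Lemma \ref{ss:Theta}, so $c_i$ has sign $\eta_i$. The support of a
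non--simple positive root $\alpha$ contains adjacent vertices $i,j$. Then
$\Theta_\alpha$ has opposite signs at $\varpi_i$ and $\varpi_j$, and so vanishes
somewhere on $\Ch$. Hence neither of $\pm\alpha$ is active.

Steps 1--3 apply equally to every lift of every chamber. Put
$\beta_j=\eta_j\alpha_j$. Since $(\beta_j,\beta_k)\geq0$, the elements
$\epsilon_{\beta_j}$ commute.

\emph{Step 4. The coefficients.} Fix $i$, and put $\beta=\beta_i$,
$a=\epsilon_\beta$ and $b=\epsilon_{-\beta}$. With $x_0$ as in Step 1 and
$\delta>0$ small, follow the path
\[x_0+\delta\exp(\pi\sqrt{-1}\,s)\,\alpha_i^\vee,\qquad0\leq s\leq1,\]
from $\Ch$ to the chamber $s_\beta\Ch$. The argument of $\Theta_\beta$ increases
from $0$ to $3\pi$. For $\gamma\neq\pm\beta$, the number $\Theta_\gamma$ stays in
$\pm\Sigma$, where $\Sigma$ is a thin sector about $\R_{>0}$.

The roots which are positive at $\Theta(x_0)$ define a unipotent group $U_+$,
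normalised by $\exp\g_{\pm\beta}$. While $\Theta_{\pm\beta}$ crosses $\Sigma$, the
product over a slightly larger sector is a constant element of
$\exp(\g_{\pm\beta})\ltimes U_+$, by (I3). The same holds for $-\Sigma$. Hence $a$
and $b$ are constant along the path, and each crossing conjugates $S_\Sigma$.

Once $\Theta_\beta$ has first left $\Sigma$, we have
$S_\Sigma=u=\exp\sum_{j\neq i}\epsilon_{\beta_j}$. Next $\Theta_{-\beta}$ and then
$\Theta_\beta$ cross $\Sigma$ anticlockwise, replacing $u$ by
$e^{-a}e^{-b}ue^be^a$. Finally $\Theta_{-\beta}$ enters $\Sigma$, which contributes
a factor $e^b$ on the right. Comparing with Step 3 for $s_\beta\Ch$ gives
\[\Ad(e^{-a}e^{-b})\,\epsilon_{\beta_j}\in\g_{s_\beta\beta_j},\qquad j\neq i.\]
Let $j$ be adjacent to $i$, and $v=\epsilon_{\beta_j}$. Since $(\beta,\beta_j)=1$,
\[\Ad(e^{-a}e^{-b})v=\big(1+(a,b)\big)v-[b,v].\]
So $(a,b)=-1$ if $\epsilon_{\beta_j}\neq0$. Using $-\Sigma$ instead gives the same
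conclusion if $\epsilon_{-\beta_j}\neq0$. By Step 1, one of these holds.

Thus $(\epsilon_{\alpha_i},\epsilon_{-\alpha_i})=-1$ for all $i$. Conjugating by
$H$, we arrange that $\epsilon_{\alpha_i}=e_i$, and then
$\epsilon_{-\alpha_i}=\omega e_i$.
\end{proof}

\subsection{Comparison with stability conditions}\label{ss:comparison}
Fix $p_0\in\Ch$. Since $Q$ is a tree and the signs alternate, there are integers
$\phi_i$ with $(-1)^{\phi_i}=\eta_i$ and $\phi_j=\phi_i+1$ for each arrow $i\to j$.
These phases and the masses $|\Theta_{\alpha_i}(p_0)|$ define a point
$\sigma_0\in\V$. By Propositions \ref{ss:datum} and \ref{ss:real}, $\sigma_0$ and
$p_0$ have the same Stokes datum.

\begin{prop}
There is a biholomorphism $M\cong\Stab(\D)$ which takes $p_0$ to $\sigma_0$, the
map $\Theta$ to the central charge, and $\epsilon(p)$ to $\epsilon(\sigma)$.
\end{prop}

\begin{proof}
Both manifolds are simply connected, and both map to $\h$ by local isomorphisms.
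By the monodromy theorem and (I2), it suffices to prove the following. Given a
path from the base point in either manifold, its image in $\h$ lifts to the other.
We may suppose that the path is parametrised by $[0,1]$ and that the lift exists
on $[0,1)$. There the two families of Stokes data agree, by (I2).

Suppose that the given path lies in $M$. By compactness and isomonodromy, there is
a $c>0$ such that $|\Theta_\alpha|\geq c$ whenever $\alpha$ is active at a point of
the path. By Proposition \ref{ss:datum}(i), the stable objects along the lift have
mass at least $c$, and their classes lie in the finite set $\Phi$. Bridgeland's
deformation theorem \cite[Theorem 7.1]{Br1} now shows that each point of the lift
has a neighbourhood mapping isomorphically onto a ball of fixed radius in $\h$.
So the lift extends.

Suppose that the given path $\sigma(s)$ lies in $\Stab(\D)$, with lift $p(s)$.
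Since $\Theta$ is finite, $x(p(s))$ has a limit $x_0\in\h$ as $s\to1$. Pull back
the deformations of the datum of $\sigma(1)$ to a small ball $U$ about $x_0$. They
agree with $\epsilon(p(s))$ for $s$ near $1$, and hence with $\epsilon$ on a
component $U'$. By Lemma \ref{ss:ram}, $x_0$ lies on no mirror. So the lift extends.
\end{proof}

\subsection{Proof of Theorem \ref{ss:main}}
Transport $x$ and $f$ to $\Stab(\D)$ by Proposition \ref{ss:comparison}. The
resulting connections have small residues and Stokes data $\epsilon(\sigma)$, so
they satisfy (a) and (b) by Proposition \ref{ss:datum}. Either condition determines
an isomonodromic family of Stokes data by (I2), and hence the connections by Lemma
\ref{ss:small}. This proves (i). Part (ii) follows from Proposition \ref{ss:diag}
and the fact that $f$ is conjugate to $\nu$.

The substitution $Y(t)\mapsto\omega Y(-t)$ shows that
$\St(\omega f)=\omega\St(f)$. Proposition \ref{ss:datum}(ii) and Lemma
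\ref{ss:small} therefore give $\omega f=f$. If $f_\alpha=\varphi\,e_\alpha$, then
$f_{-\alpha}=\varphi\,\omega e_\alpha$, and so $\varphi^2=-(f_\alpha,f_{-\alpha})$.
Formula \eqref{formula} now follows from Proposition \ref{ss:residue}. \qed

\section{Other quivers and other dimensions}\label{se:converse}

We prove Theorem \ref{ss:converse}. The implication (ii)$\Rightarrow$(i) is
Proposition \ref{ss:datum}, since $\widehat B(\A)$ is then a Borel subgroup of the
adjoint group of $\g$.

Assume (i). Pass to an algebraic quotient $G$ in which the maximal torus of
$\widehat B(\A)$ embeds, and in which $[e_i,e_j]\neq0$ for each arrow $i\to j$.
Here $e_i$ is still the characteristic function of $S_i$. The Lie algebra $\g$ of
$G$ has finitely many weights.

\subsection{Acyclic hearts}\label{ss:acyclic}
Call a finite length heart $\B$ occurring in $\Stab(\D_N)$ \emph{acyclic} if the
morphisms between its simples are as in \ref{ss:V}, for some acyclic orientation
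of $Q$. Lemma \ref{ss:V} then gives a region $\V(\B)$ meeting $\Stab(\B)$. Write
$\gamma_i$ for the classes of the simples of $\B$.

\begin{lemma}\hfill
\begin{enumerate}
\item[(i)] For $k\neq0$, the element $\epsilon_{k\gamma_i}$ is constant on
$\V(\B)\cup\Stab(\B)$.
\item[(ii)] On $\Stab(\B)$, each $\epsilon_\gamma$ with $\operatorname{Im}Z(\gamma)>0$
lies in the Lie algebra generated by the $\epsilon_{k\gamma_i}$, $k>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a general point of $\V(\B)$ only multiples of the $\gamma_i$ are active. At any
point of $\V(\B)$, each $S_\ell$ is therefore a product of factors, each supported
on the multiples of a different $\gamma_i$. The $\gamma_i$ are linearly
independent, so $\epsilon_{k\gamma_i}$ is locally constant on $\V(\B)$.

On $\Stab(\B)$ the products over the two half--planes are constant by (I3). The
ray of $\gamma_i$ is extremal in the positive cone, so $\epsilon_{k\gamma_i}$ is a
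component of the logarithm of one of these products. This proves (i). For (ii),
compute the upper product at a general point of $\V(\B)\cap\Stab(\B)$ and use
uniqueness of factorisation.
\end{proof}

\subsection{The case $N\geq5$}
Let $j$ be a sink of $Q$ and $i\to j$ an arrow. Since $N-2>2$, the region
$\V(\A)$ contains a general point of the wall $\phi_j-\phi_i=2$. On either side of
it, Lemma \ref{ss:acyclic}(i) shows that the factors along the rays of
$Z(\alpha_i)$ and $Z(\alpha_j)$ are $\exp e_i$ and $\exp e_j$. There is no active
class between these rays, and they change places on the wall. So (I3) gives
$[e_i,e_j]=0$, a contradiction. This covers $N=\infty$.

\subsection{Reflections}\label{ss:reflect}
Call an acyclic heart $\B$ \emph{active} if some positive multiple of each
$\gamma_i$ is active on $\Stab(\B)$. Thus $\A$ is active.

Let $j$ be a sink of an active heart $\B$, receiving $m_i$ arrows from $i$. The
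Bernstein--Gelfand--Ponomarev reflection at $j$ is a simple tilt $\B'$ of $\B$. It
is acyclic, with the arrows at $j$ reversed \cite{Ke,KQ}, and its simples have
classes
\[\gamma'_j=-\gamma_j,\qquad\gamma'_i=\gamma_i+m_i\gamma_j\quad(i\neq j).\]
Take $\sigma\in\Stab(\B)$ with $Z(\gamma_j)$ very small and very close to
$\R_{>0}$. A slight rotation carries $\sigma$ into $\Stab(\B')$ and does not change
$\epsilon$.

So for each $i\neq j$, some class $k\gamma_i=k\gamma'_i+km_i\gamma'_j$ with $k>0$
is active at a point of $\Stab(\B')$. By Lemma \ref{ss:acyclic}(ii), a positive
multiple of $\gamma'_i$ is active. Choosing $i$ with $m_i>0$ shows the same for
$\gamma'_j$. Hence $\B'$ is active. By Lemma \ref{ss:acyclic}(i), a positive
multiple of $\gamma_j=-\gamma'_j$ is also active on $\V(\B')$.

Repeated reflections at sinks, starting from $\A$, produce the classes of all
indecomposable preprojective modules. If $Q$ is not Dynkin, these are infinitely
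many pairwise non--proportional classes. Each has a multiple which is a weight of
$\g$, which is impossible. So $Q$ is Dynkin.

\subsection{The case $N=3$}
In \ref{ss:reflect}, the vertex $j$ is a source of $\B'$. Within $\V(\B')$ we can
lower the phase of its simple object $S'_j$ slightly below $0$, keeping the other
phases in $(0,1)$. The new heart $\B''$ has simples $S'_j[1]$ and $S'_i$,
$i\neq j$. For $N=3$ it is acyclic, with $j$ again a sink, and
$\V(\B'')=\V(\B')$. Its simples have classes $\gamma_j$ and $\gamma_i+m_i\gamma_j$,
so it is active by \ref{ss:reflect}.

Repeating these two tilts shows that, for every $k\geq0$, some multiple of
$\gamma_i+km_i\gamma_j$ is a weight of $\g$. For $m_i>0$ this is impossible. Hence
$N=4$, and Theorem \ref{ss:converse} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BS} A. Barbieri, J. Stoppa, \emph{Frobenius type and CV-structures for
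Donaldson--Thomas theory and a convergence property}, Comm. Anal. Geom. 27 (2019).

\bibitem{Bo} P. Boalch, \emph{$G$-bundles, isomonodromy, and quantum Weyl groups},
Int. Math. Res. Not. (2002).

\bibitem{Boj} A. Bojko, \emph{Wall-crossing for Calabi--Yau fourfolds: framework,
tools, and applications}, arXiv:2507.05922.

\bibitem{Br1} T. Bridgeland, \emph{Stability conditions on triangulated
categories}, Ann. of Math. 166 (2007).

\bibitem{Br2} T. Bridgeland, \emph{Geometry from Donaldson--Thomas invariants},
arXiv:1912.06504.

\bibitem{BM} T. Bridgeland, D. Masoero, \emph{On the monodromy of the deformed
cubic oscillator}, arXiv:2006.10648.

\bibitem{BQS} T. Bridgeland, Y. Qiu, T. Sutherland, \emph{Stability conditions and
the $A_2$ quiver}, Adv. Math. 365 (2020).

\bibitem{BTL1} T. Bridgeland, V. Toledano Laredo, \emph{Stability conditions and
Stokes factors}, Invent. Math. 187 (2012), arXiv:0801.3974.

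\bibitem{BTL2} T. Bridgeland, V. Toledano Laredo, \emph{Stokes factors and
multilogarithms}, J. Reine Angew. Math. 682 (2013), arXiv:1006.4623.

\bibitem{CDG} G. Cotti, B. Dubrovin, D. Guzzetti, \emph{Isomonodromy deformations
at an irregular singularity with coalescing eigenvalues}, Duke Math. J. 168 (2019).

\bibitem{DS} V. Drinfeld, V. Sokolov, \emph{Lie algebras and equations of
Korteweg--de Vries type}, J. Soviet Math. 30 (1985).

\bibitem{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories},
Lecture Notes in Math. 1620 (1996).

\bibitem{FGS} S. A. Filippini, M. Garcia-Fernandez, J. Stoppa, \emph{Stability
data, irregular connections and tropical curves}, arXiv:1403.7404.

\bibitem{GM} A. Givental, T. Milanov, \emph{Simple singularities and integrable
hierarchies}, Progr. Math. 232 (2005).

\bibitem{GJT} J. Gross, D. Joyce, Y. Tanaka, \emph{Universal structures in
$\C$-linear enumerative invariant theories}, arXiv:2005.05637.

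\bibitem{GH} M. Guest, N.-K. Ho, \emph{Kostant, Steinberg, and the Stokes matrices
of the tt*-Toda equations}, arXiv:1802.01126.

\bibitem{Ik} A. Ikeda, \emph{Stability conditions on $\mathrm{CY}_N$ categories
associated to $A_n$-quivers and period maps}, arXiv:1405.5492.

\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, \emph{Monodromy preserving deformation
of linear ordinary differential equations with rational coefficients I},
Physica D 2 (1981).

\bibitem{Jo} D. Joyce, \emph{Holomorphic generating functions for invariants
counting coherent sheaves on Calabi--Yau 3-folds}, Geom. Topol. 11 (2007).

\bibitem{Ke} B. Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew.
Math. 654 (2011).

\bibitem{KQ} A. King, Y. Qiu, \emph{Exchange graphs and Ext quivers}, Adv. Math.
285 (2015), arXiv:1109.2924.

\bibitem{KS} M. Kontsevich, Y. Soibelman, \emph{Stability structures, motivic
Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

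\bibitem{Ko1} B. Kostant, \emph{The principal three-dimensional subgroup and the
Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).

\bibitem{Ko2} B. Kostant, \emph{Lie group representations on polynomial rings},
Amer. J. Math. 85 (1963).

\bibitem{QW} Y. Qiu, J. Woolf, \emph{Contractible stability spaces and faithful
braid group actions}, Geom. Topol. 22 (2018), arXiv:1407.5986.

\bibitem{Te} H. Terao, \emph{Multiderivations of Coxeter arrangements}, Invent.
Math. 148 (2002).

\bibitem{Ti} J. Tits, \emph{Normalisateurs de tores I}, J. Algebra 4 (1966).

\bibitem{Yo} M. Yoshinaga, \emph{The primitive derivation and freeness of
multi-Coxeter arrangements}, Proc. Japan Acad. Ser. A 78 (2002).

\end{thebibliography}

\end{document}
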